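\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Olbricht's theorem\\ on degenerations of preprojective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\IN}{\mathbb{N}_0}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\maketitle

\begin{abstract}
  By a theorem of Olbricht, minimal disjoint degenerations between
  preprojective modules over a wild quiver have unbounded codimension,
  unless the quiver is a line with one arrow doubled. We give a short and
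  complete proof, including the realisation of every codimension. A single
  formula in line bundles treats all the extended Euclidean diagrams at
  once. The other quivers need only functions with values $0$ and $1$.
\end{abstract}

\section{Introduction}

The representations of a quiver $Q$ with a prescribed dimension vector are
the points of an affine space, and base change cuts this space into one
orbit for each isomorphism class. One calls $N$ a \emph{degeneration} of
$M$, and $M$ a \emph{deformation} of $N$, when $N$ lies in the closure of
the orbit of $M$. The \emph{codimension} is the difference of the two orbit
dimensions. A proper degeneration is \emph{minimal} if no third module lies
in between, and \emph{disjoint} if $M$ and $N$ share no nonzero direct
summand.

For preprojective modules, Bongartz \cite{B94,B96} described degenerations
by dimensions of homomorphism spaces and showed that the minimal disjoint
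ones are extensions of two indecomposables. Their codimension is one for
Dynkin quivers and at most two for Euclidean quivers; see \cite{BF}.
Olbricht \cite{O} settled the wild case: the codimension is unbounded,
except on the lines $K_{m,n}$ with one double edge. This is
theorem~\ref{thm_codim} below. Bongartz, Frank and Wolters
\cite[Proposition~6.2]{BFW} later gave a short embedding argument for
unboundedness among \emph{all} modules over a wild quiver. It applies to the
wild $K_{m,n}$ too, and does not give the statement about preprojectives.

Olbricht's proof reduces to a list of fifteen graphs and families of graphs.
The difficult ones are Euclidean diagrams with an additional vertex. For
type $\tilde D_n$ he proves minimality by an induction over segments, with
defect estimates at each change of segment, a reflection of the whole
configuration and a comparison of codimensions. Some further cases are
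sketched. For the rest, including $\tilde E_8$ and $\tilde A_{p,q}$, he
refers to his Diploma thesis.

The proof given here treats all Euclidean types and orientations together.
We regard the points of the Auslander--Reiten quiver as vector bundles on a
weighted projective line and write the required function as an alternating
sum of functions $\dim\Hom(L,-)$ with line bundles $L$. Its minimality comes
down to the pigeonhole principle and one equation between four line bundles.
Quivers with multiple edges are handled by walking on the graph. Two quivers
with four vertices remain, and one set of integers serves for both.

Section~\ref{notions} translates the problem into one about functions on a
translation quiver. Section~\ref{wild} states and proves the theorems, except
for the Euclidean construction, which is in section~\ref{family}. We include
Olbricht's other theorem, on numbers of summands, with a linear bound.
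Remark~\ref{reading} explains a necessary correction to the wording of one of
his hypotheses. No result of \cite{O} is used.

\subsection{Credits}

Several ideas are taken from \cite{O}. These are the deformation shapes,
which Olbricht traces to Riedtmann \cite{R}, with their basic properties;
the reduction to full subquivers; the zigzag shapes on multiple edges and on
$K_{m,n}$; and the summation over $\tau$-orbits behind
theorem~\ref{thm_summands}. The plan of staying in a Euclidean subquiver
except for isolated visits to the additional vertex is also his, and the
rank count in lemma~\ref{rigid} replaces his use of the defect. We have not
seen his thesis.

\section{Notions and notation}\label{notions}

Modules are finite dimensional representations over an algebraically closed
field, and $[X,Y]=\dim\Hom(X,Y)$. For Auslander--Reiten theory see
\cite{ARS}. Quivers and subquivers are finite, connected and without
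oriented cycles. If two vertices are joined by $\mu\ge1$ arrows, the
\emph{graph} of the quiver has one edge of \emph{multiplicity} $\mu$ between
them. Thus a cycle of the graph has at least three vertices. We use two
theorems of Bongartz \cite{B94,B96} on preprojective modules $M,N$ with the
same dimension vector.
\begin{itemize}
\item[(B1)] $M$ degenerates to $N$ if and only if $[M,X]\le[N,X]$ for all
  preprojective $X$.
\item[(B2)] If the degeneration is minimal and disjoint, then
  $N\cong U\oplus V$ for a non-split exact sequence $0\to U\to M\to V\to0$
  with $U,V$ indecomposable.
\end{itemize}

Number the vertices of $Q$ so that the numbers decrease along arrows. The
translation quiver $\Gamma=\Gamma_Q$ has the points $(r,p)$, with $r\in\IZ$
and $p$ a vertex. Each arrow $q\to p$ of $Q$ gives arrows
$(r,p)\to(r,q)\to(r+1,p)$, and $\tau(r,p)=(r-1,p)$. We say that $(r,p)$ lies
in \emph{column} $r$ and \emph{over} $p$. We order the points
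lexicographically, so that all arrows increase. Reflecting $Q$ at a sink or
source does not change $\Gamma$ up to isomorphism. If $Q$ is wild, the
columns $r\ge0$ form the preprojective component, with the projectives in
column $0$.

For $f\colon\Gamma\to\IZ$ put
\[
  sf(X)=\sum_{Y\to X}f(Y)-f(X)-f(\tau X),
\]
with one term of the sum for each arrow. Call $f$ \emph{additive} if $sf=0$.
By recursion, an additive function is determined by one column, and a
function $f$ vanishing far to the left is determined by $sf$. We write
$\one_X$ for the indicator function of $X$.

\begin{defn}
  Let $U<V$ be points of $\Gamma$. A \emph{(deformation) shape} of $U$ and
  $V$ is a nonzero function $\delta\colon\Gamma\to\IN$ of finite support with
  $s\delta+\one_U+\one_V\ge0$. It is \emph{minimal} if there is no other shape
  $\delta'\le\delta$ of $U$ and $V$. We put
  $\codim\delta=2+\sum_X\delta(X)\,s\delta(X)$.
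\end{defn}

\begin{lem}\label{path}
  A shape satisfies $\delta(U)=\delta(\tau V)=1$ and
  $s\delta(U)=s\delta(V)=-1$. Each point of its support lies on a path from
  $U$ to $\tau V$ inside the support.
\end{lem}

\begin{proof}
  Let $X$ be in the support. If it receives no arrow from the support, then
  $s\delta(X)<0$, so $X\in\{U,V\}$. If it sends no arrow to the support, then
  likewise $\tau^{-1}X\in\{U,V\}$. Hence the first point of the support is
  $U$, the last is $\tau V$, and these are its only source and sink. Finally,
  $-1\le s\delta(U)=-\delta(U)$ and $-1\le s\delta(V)=-\delta(\tau V)$.
\end{proof}

\begin{lem}\label{dictionary}
  Let $Q$ be wild, let $U<V$ be preprojective and put $N=U\oplus V$. Then
  $M\mapsto\delta_M=[N,-]-[M,-]$, extended by zero to the negative columns, is
  an order reversing bijection from the proper deformations of $N$ to the
  shapes of $U$ and $V$. The multiplicities of the summands of $M$ are given
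  by $s\delta_M+\one_U+\one_V$. The degeneration is disjoint and has
  codimension $\codim\delta_M$.
\end{lem}

\begin{proof}
  Each indecomposable summand $X$ of a deformation $M$ satisfies
  $0<[X,M]\le[X,N]$, so $M$ is preprojective. Now let $M$ be any preprojective
  module. Almost split sequences and radicals of projectives give
  $s[X,-]=-\one_X$. This proves the formula for the multiplicities. It also
  shows that every shape is $\delta_M$ for a unique $M$.

  Far to the right, $\delta_M$ is the Euler form
  $\langle\underline{\dim}\,N-\underline{\dim}\,M,-\rangle$. This form is
  nondegenerate and the dimension vectors in a column are a basis. So
  $\delta_M$ has finite support exactly when $M$ and $N$ have the same
  dimension vector. Now (B1) gives the bijection and identifies the orders,
  and lemma~\ref{path} gives disjointness.

  Since $[X,Y]-[Y,\tau X]$ is the Euler form, we have
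  $[X,N]-[X,M]=\delta_M(\tau X)$. Thus $[N,N]-[N,M]=1$, while
  $[N,M]-[M,M]=1+\sum_X\delta_M(X)\,s\delta_M(X)$. The sum of these numbers is
  the codimension $[N,N]-[M,M]$.
\end{proof}

A power of $\tau$ moves any shape into the columns $r\ge0$. Together with
(B2) this shows that \emph{the codimensions of minimal disjoint degenerations
between preprojectives are exactly those of minimal shapes}. A minimal shape
for a full subquiver, extended by zero, is a minimal shape for $Q$ of the
same codimension, because $s\delta\ge0$ is automatic at the new points. To
construct minimal shapes we may therefore pass to a full subquiver and
reflect it.

We identify a finite nonempty set $\Sigma\subset\Gamma$ with its indicator
function, and call a subset $\{\tau X,X\}\subset\Sigma$ a \emph{pair}. The
set is a shape provided that each of its points lies on a path in $\Sigma$
from the first point to the last, and that for each pair at least two arrows
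go from $\Sigma$ to $X$. In that case
\begin{equation}\label{count}
  \codim\Sigma=2-\#\text{points}+\#\text{arrows}-\#\text{pairs}.
\end{equation}
For instance, a single point is a minimal shape of codimension $1$.

\section{Summands and codimensions for wild quivers}\label{wild}

The \emph{distance} from $U$ to $V$ is the length of a shortest path from $U$
to $V$ in $\Gamma$.

\begin{thm}\label{thm_summands}
  For each wild quiver there is a constant $\gamma>0$ with the following
  property. If $U<V$ are indecomposable preprojectives at distance $d$, then
  every proper deformation $M$ of $U\oplus V$ has at least $\gamma(d-1)$
  indecomposable summands.
\end{thm}

\begin{proof}
  The Tits form is indefinite, so the adjacency matrix of the graph has a
  positive eigenvector $y$ with eigenvalue $\lambda>2$. View $y$ as a
  $\tau$-invariant function on $\Gamma$. Then
  $\sum y\cdot s\delta_M=(\lambda-2)\sum y\cdot\delta_M$. The left side is at
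  most $\max y$ times the number of summands. By lemma~\ref{path} the right
  side is at least $(\lambda-2)(d-1)\min y$.
\end{proof}

For $m,n\ge1$, let $K_{m,n}$ be the line obtained from two lines of simple
edges, with $m$ and $n$ vertices, by joining an end of each with a double
edge.

\begin{thm}[Olbricht]\label{thm_codim}
  Let $Q$ be wild, and let $C$ be the set of codimensions of minimal disjoint
  degenerations between preprojective $Q$-modules.
  \begin{itemize}
  \item[(a)] $C$ is bounded if and only if the graph of $Q$ is some
    $K_{m,n}$. In that case $\max C=2$.
  \item[(b)] If $Q$ has a wild full subquiver whose graph has multiplicities
    at most two and is not a $K_{m,n}$, then $C$ contains every positive
    integer.
  \end{itemize}
\end{thm}

We need two lemmas on walks. A walk in the graph lifts to a path in $\Gamma$,
whose set of points is unique up to a power of $\tau$. A step of the walk is
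a \emph{return} if it reverses the preceding step. The walk is
\emph{admissible} if all its returns are along multiple edges.

\begin{lem}\label{walk}
  If the graph has no cycle, the lift of an admissible walk is a minimal shape
  of codimension
  \[
    1+\sum_{\text{steps}}(\text{multiplicity}-1)-\#\text{returns}.
  \]
  If the graph has one cycle, then for a suitable direction of the cycle the
  same holds for all admissible walks using its edges in that direction only.
\end{lem}

\begin{proof}
  Give length $1$ to the arrows over edges outside the cycle. One turn around
  a cycle with $\ell$ vertices leads from $X$ to $\tau^{-d}X$ in one direction
  and to $\tau^{-d'}X$ in the other, where $d+d'=\ell$ and, say,
  $d\ge d'\ge1$. Choose the first direction, and give the arrows over the cycle
  the lengths $2d/\ell$ and $2d'/\ell$ according to their direction. These
  lengths are the increments of a height function on $\Gamma$ which
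  $\tau^{-1}$ raises by $2$.

  All arrows have length less than $2$, and those of the lift have length at
  least $1$. Hence only consecutive points of the lift are joined by arrows,
  and its pairs correspond to the returns. So the lift is a shape. It is
  minimal by lemma~\ref{path}, and (\ref{count}) gives the codimension.
\end{proof}

\begin{lem}\label{line}
  Let the graph be a line whose multiple edges form a nonempty connected
  piece, the \emph{core}. Then a minimal shape $\delta$ has codimension $1$ or
  is the lift of an admissible walk.
\end{lem}

\begin{proof}
  Consider the paths from $U$ to $\tau V$ in the support. Suppose first that
  none passes over a multiple edge. Then $\delta$ lives over a line of simple
  edges. The translation quiver of such a line is a strip in the grid $\IZ^2$,
  where arrows raise one coordinate by $1$. Extend $\delta$ by zero to the
  grid. Then $\delta(X)$ is the sum of $-s\delta$ over the points that are
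  coordinatewise at most $X$. So $\delta$ is nonincreasing on the rectangle
  from $U$ to $\tau V$. By lemma~\ref{path} it is the indicator function of
  this rectangle, and (\ref{count}) gives codimension $1$.

  In the other case, call an arrow over a simple edge \emph{inward} or
  \emph{outward} according as it moves towards the core or away from it. We
  claim that $\delta(Y)\le\delta(Z)$ for each inward arrow $Y\to Z$, unless
  $\tau V$ is reached from $Y$ by a possibly empty sequence of outward arrows.
  Use induction from the ends of the line. We may assume $\delta(Y)>0$, so
  that $\tau^{-1}Y\ne U,V$. Let $Y^+$ be the outward successor of $Y$, and read
  $\delta(Y^+)=0$ if there is none. Then
  $\delta(Y)+\delta(\tau^{-1}Y)\le\delta(Z)+\delta(Y^+)$, and
  $\delta(Y^+)\le\delta(\tau^{-1}Y)$ by induction. The claim follows.

  Among the paths passing over a multiple edge, take one whose points have the
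  least total distance from the core. Suppose it contains an outward arrow
  $\tau Z\to Y$ followed by an inward arrow $Y\to Z$. All paths from $Y$ to
  $\tau V$ have the same length and one of them starts inward, so none is
  entirely outward. Thus $\delta(Y)\le\delta(Z)$. Now $s\delta(Z)\ge0$ forces
  the other predecessor of $Z$ into the support, and using it instead of $Y$
  lowers the total distance. This is a contradiction.

  So the path moves inward, then within the core, then outward. It lifts an
  admissible walk. By lemma~\ref{walk} it is a shape below $\delta$, and hence
  equals $\delta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_codim}]
  On $K_{m,n}$, an admissible walk that has left the double edge cannot come
  back to it. Its codimension is $2$ if it uses that edge and $1$ otherwise.
  So $\max C=2$ by lemma~\ref{line}. On an edge of multiplicity $\mu\ge3$,
  walking back and forth for $l\ge1$ steps gives the unbounded codimensions
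  $2+(\mu-2)l$.

  It remains to realise every codimension when $Q$ is wild, has multiplicities
  at most two and is not a $K_{m,n}$.

  \medskip\noindent\emph{Graphs with a double edge.}
  If a double edge lies on a cycle, a shortest such cycle is a full subgraph.
  Walk around it as in lemma~\ref{walk}. Each step adds $0$ or $1$ to the
  codimension, and each turn adds at least $1$. So every codimension occurs.

  Otherwise every double edge disconnects the graph. Fix one, with ends
  $z_0,z_1$, and move away from it through $z_1,z_2,\dots$ as long as there is
  exactly one further edge and this edge is simple. Since the graph is not a
  $K_{m,n}$, on one of the two sides we reach a vertex $z_n$, $n\ge1$, with
  \begin{itemize}
  \item[(i)] a double edge to a new vertex $x$, or
  \item[(ii)] simple edges to new vertices $x,y$ joined by a simple edge, or
  \item[(iii)] simple edges to new vertices $x,y$ that are not adjacent.
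  \end{itemize}
  Pass to the full subquiver on the vertices named. Walk from $z_0$ to $z_n$,
  turn round, walk back to $z_0$, and repeat. In (i) turn round by
  $z_n,x,z_n$, and in (ii) by going once around the triangle. Lemma~\ref{walk}
  applies, and every codimension occurs as before.

  In (iii) turn round by $z_n,x,z_n$, and each time add to the lift the point
  over $y$ between the two points over $z_n$. Stop anywhere outside these
  turns. The heights in the proof of lemma~\ref{walk} show that a turn adds
  three points, four arrows and one pair. So the set is a shape, the turns do
  not affect (\ref{count}), and again every codimension occurs. A shape below
  this set contains all its points over the $z_i$ by lemma~\ref{path}. The
  inequalities at the pairs then force the points over $x$ and $y$. So the set
  is minimal.

  \medskip\noindent\emph{Graphs with simple edges only.}
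  Let $\Delta$ be a Euclidean full subquiver and $z$ a vertex at which its null
  root is $1$. Call a vertex $w\notin\Delta$ a \emph{pendant} if $z$ is its
  only neighbour in $\Delta$. Call it a \emph{twin} if it is not adjacent to
  $z$ and has the same arrows as $z$ to and from the rest of $\Delta$. In both
  situations proposition~\ref{main} below gives every codimension $\ge2$. We
  look for one of them.

  Let the graph be a tree. A vertex of degree at least five gives, after
  reflections, $\tilde D_4$ with a twin. Failing that, a vertex of degree four,
  or else two nearest vertices of degree three, give $\tilde D_n$ with a
  pendant. What is left is a wild star with three arms. It contains the star
  with arms of $(2,2,3)$, $(1,3,4)$ or $(1,2,6)$ edges, which is $\tilde E_n$
  with a pendant.

  If the graph is not a tree, take a shortest cycle and a vertex $w$ adjacent
  to it, and pass to the full subquiver on these vertices. Assume that $w$ is
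  not a pendant. Since there is no shorter cycle, $w$ is joined to two opposite
  vertices of a square, or to two or three vertices of a triangle. Unless the
  graph is complete, it has two or three vertices of degree two, all with the
  same neighbours. Reflect at those that are sinks. Each is then a source or
  the middle of a directed path, and all such paths run the same way. If two
  are of the same kind, we have a cycle with a twin.

  This leaves the complete graph on four vertices, and the case of just two
  vertices of degree two, one of each kind. In both cases the vertices can be
  numbered $0,1,2,3$, decreasing along arrows, so that the edges are $01$,
  $12$, $23$, $03$, $02$ and possibly $13$. Identify $(r,p)$ with $4r+p$. Then
  $\Gamma=\IZ$ and $\tau x=x-4$. The arrows are $x\to x+1$ and $x\to x+3$ for
  all $x$, and $x\to x+2$ for all even $x$ or for all $x$. The set
  \[
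    \Sigma_l=\{3i,\ 3i+1\mid 0\le i\le l\}
  \]
  is a shape with $2l+2$ points and $l$ pairs. It has $3l+1+d$ arrows, where
  $d=\lfloor l/2\rfloor$ or $d=l$ counts the arrows $3i+1\to3i+3$. Its
  codimension $1+d$ thus takes every positive value.

  For a shape $\delta\le\Sigma_l$ of the same two points, the inequalities
  $s\delta(3i+4)\ge0$ say that $\delta(3i)-\delta(3i+1)$ is nondecreasing for
  $0\le i\le l$. This difference is $\ge0$ for $i=0$ and $\le0$ for $i=l$, so
  it vanishes. Every path in $\Sigma_l$ from $0$ to $3l+1$ meets each set
  $\{3i,3i+1\}$. Hence $\delta=\Sigma_l$, and $\Sigma_l$ is minimal.
\end{proof}

\begin{rem}\label{reading}
  As printed, \cite[Theorem~3.2]{O} excludes $K_{m,n}$ in part (b) for $Q$
  rather than for the subquiver, and speaks of arbitrary codimension. If this
  means arbitrarily large codimension, the statement follows from (a). If it
  means every codimension, it agrees with (b) when all multiplicities of $Q$
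  are at most two, but it fails in general. The line with successive
  multiplicities $1,2,4$ contains the wild graph $K_{2,1}$. By
  lemmas~\ref{walk} and~\ref{line}, its minimal shapes have codimension at
  least $4$ if they use the last edge and at most $2$ otherwise. So $3$ does
  not occur.
\end{rem}

\section{A family of minimal degenerations}\label{family}

\begin{prop}\label{main}
  Let $Q$ consist of a Euclidean quiver $\Delta$ with simple edges and a
  pendant or twin $w$ for a vertex $z$ at which the null root is $1$. Then for
  each $m\ge1$ there is a minimal shape of codimension $m+1$.
\end{prop}

We first build a function on $\Gamma_\Delta$ that fails to be a shape at
$2m-2$ points over $z$. We then show that it cannot be made smaller, and
finally repair the failures by means of $w$.

We use the following standard description of $\Gamma_\Delta$, due to Geigle
and Lenzing \cite{GL}; see also \cite{L}. The quiver $\Delta$ is derived
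equivalent to a weighted projective line with weights $p_1,\dots,p_t\ge2$.
These are $(p,q)$ for $\tilde A_{p,q}$, omitting a weight $1$, they are
$(2,2,n-2)$ for $\tilde D_n$, and $(2,3,n-3)$ for $\tilde E_n$. We need only
that $1\le t\le3$, and that $p_1=2$ if $t=3$.
\begin{itemize}
\item[(G1)] $\Gamma_\Delta$ is the Auslander--Reiten quiver of the vector
  bundles, and nonzero maps between indecomposable bundles run along paths. The
  rank function $\rk$ is additive and equals the null root on each column.
\item[(G2)] The line bundles are identified with the elements of the abelian
  group $\IL$ with generators $x_1,\dots,x_t,c$ and relations $p_ix_i=c$. Each
  element is uniquely of the form $x=\sum l_i(x)x_i+l(x)c$ with
  $0\le l_i(x)<p_i$. One has $\tau x=x+\omega$ for $\omega=(t-2)c-\sum x_i$,
  and the Euler form is $\langle x,y\rangle=1+l(y-x)$. The bundle $x$ embeds
  into $x+x_i$ with a cokernel of finite length.
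\item[(G3)] Each column is a basis of the Grothendieck group. For any
  $y\in\IL$, so is the set of line bundles $y$, $y+c$ and $y+nx_i$, where
  $1\le i\le t$ and $0<n<p_i$.
\end{itemize}
By (G3) the additive functions are the linear forms on the Grothendieck
group, so they can be compared on line bundles. Put $h_X=[X,-]$ and
$e_X=\langle X,-\rangle=h_X-[-,\tau X]$. Then $e_X$ is additive and
$sh_X=-\one_X$. By (G1), $h_X$ vanishes before $X$ and agrees with $e_X$ after
$\tau X$. In particular $h_X=\max(e_X,0)$.

For $x\in\IL$ we have $e_x-e_{x+c}=\rk$. Put $\rho_{i,x}=e_x-e_{x+x_i}$. On a
line bundle $y$ this function is $1$ if $l_i(y)=l_i(x)$ and $0$ otherwise. So
it depends only on $i$ and $l_i(x)$. It is invariant under $\tau^P$, where
$P=p_1\cdots p_t$, because $P\omega\in\IZ c$.

\begin{lem}\label{atom}
  We have $0\le\rho_{i,x}\le\rk$. The only nonzero additive function $\sigma$
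  with $0\le\sigma\le\rho_{i,x}$ is $\rho_{i,x}$ itself.
\end{lem}

\begin{proof}
  If $S$ is the cokernel of $x\to x+x_i$, then
  $\rho_{i,x}=\dim\Ext^1(S,-)\ge0$. The $p_i$ functions with the same $i$ add up
  to $\rk$. On the basis (G3) with $y=x-x_i$, the function $\rho_{i,x}$ is $1$
  at $x$ and $0$ elsewhere. This proves the last assertion.
\end{proof}

We now define the function. Put $y_0=y_m=0$. If $t=2$, let
$y_1,\dots,y_{m-1}$ be $x_1$ and $x_2$ alternately. Otherwise let them all be
$x_1$. In either case
\begin{equation}\label{orbit}
  y_{j-1}+y_j\in\IZ\omega+\IZ c\qquad(1<j<m).
\end{equation}
Choose line bundles $u_1<v_1<u_2<\dots<u_m<v_m$ with
\begin{equation}\label{congr}
  v_j\equiv u_j-y_{j-1}-y_j,\qquad u_{j+1}\equiv v_j-\omega\pmod{\IZ c},
\end{equation}
such that the $2m-2$ points of $W=\{v_j,u_{j+1}\mid 0<j<m\}$ lie over $z$. To
see that this is possible, note that the points over $z$ form a coset of
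$\IZ\omega$ in $\IL$. Take $u_1-y_1$ in this coset. By (\ref{orbit}), the
classes modulo $\IZ c$ prescribed for the points of $W$ all meet the coset.
Powers of $\tau^{-P}$ preserve the classes and the coset, so the points can
be put in order and as far apart as we like. Set
\[
  a_j=u_j+c-y_{j-1},\qquad b_j=v_j-c+y_j,\qquad
  \delta=\sum_{j=1}^m\,(h_{u_j}-h_{a_j}-h_{b_j}+h_{v_j}).
\]
By (G2) there are nonzero maps $u_j\to a_j$ and $b_j\to v_j$, so $u_j<a_j$
and $b_j<v_j$. The first congruence in (\ref{congr}) says that
$a_j\equiv b_j\pmod{\IZ c}$.

Put $\rho_0=\rho_m=0$, and $\rho_j=\rho_{i,v_j}$ if $y_j=x_i$. The second
congruence gives $\rho_j=\rho_{i,u_{j+1}-x_i}$. Hence
\begin{equation}\label{jump}
  e_{u_j}-e_{a_j}=\rk-\rho_{j-1},\qquad e_{b_j}-e_{v_j}=\rk-\rho_j .
\end{equation}

Call the sets $\{u_j,a_j\}$ and $\{b_j,v_j\}$ \emph{sites}. The columns
strictly between two successive sites form a \emph{gap}. Let $B$ be the number
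of integer functions between $0$ and $\rk$ on a column. We place the sites so
far apart that each gap has more than $PB$ columns. By (\ref{jump}), $\delta$
vanishes before the first site and after the last, and on the successive gaps
it equals
\begin{equation}\label{gaps}
  \rk,\ \rho_1,\ \rk,\ \rho_2,\ \dots,\ \rho_{m-1},\ \rk .
\end{equation}
Around the two kinds of site it equals $\rho_{j-1}+(h_{u_j}-h_{a_j})$ and
$\rk-(h_{b_j}-h_{v_j})$. Since $h_X=\max(e_X,0)$, each bracket lies between
$0$ and the corresponding function in (\ref{jump}). So $0\le\delta\le\rk$.

These two expressions give $\delta(u_j)=\delta(a_j)=1$ and $\delta(b_j)=0$.
They also give $\delta(\tau v_j)=1$, because $l(\omega+c-y_j)=-1$. For $j<m$
we have $\delta(v_j)=\rho_j(v_j)=1$ and
$\delta(\tau u_{j+1})=\rho_j(\tau u_{j+1})=1$, while $\delta(v_m)=0$. As
$s\delta=\sum_j(\one_{a_j}+\one_{b_j}-\one_{u_j}-\one_{v_j})$, we obtain
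\begin{gather}
  \delta(\tau X)=\delta(X)=\sum_{Y\to X}\delta(Y)=1\qquad(X\in W),\label{local}\\
  \sum_X\delta(X)\,s\delta(X)=m-(2m-1)=1-m.\label{total}
\end{gather}

For example, if $\Delta$ is a triangle, then $\Gamma_\Delta=\IL=\IZ$ with
$x_1=1$, $c=2$ and $\omega=-3$. The sequence $\delta$ consists of $m$ runs
$11\cdots11$ of even length, separated by runs $0101\cdots010$.

\begin{lem}\label{rigid}
  Let $\delta'\colon\Gamma_\Delta\to\IN$ satisfy $\delta'\le\delta$ and
  $s\delta'+\sum_j(\one_{u_j}+\one_{v_j})\ge0$. If $\delta'$ is nonzero on each
  column of each gap, then $\delta'=\delta$.
\end{lem}

\begin{proof}
  By the pigeonhole principle, each gap has columns $r<r'$, congruent modulo
  $P$, on which $\delta'$ takes the same values. Let $\sigma$ be the function of
  period $r'-r$ that agrees with $\delta'$ on the columns $r,\dots,r'$. Then
  $s\sigma\ge0$. The sum of $\rk\cdot s\sigma$ over a period is zero, since
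  $\rk$ is additive and $\tau$-invariant. So $\sigma$ is additive. It is
  nonzero, and by periodicity it lies everywhere between $0$ and the function
  (\ref{gaps}) of that gap. If this function is $\rho_j$, then $\sigma=\rho_j$
  by lemma~\ref{atom}.

  We have $\delta'=-\sum_Xs\delta'(X)h_X$, as one sees by applying $s$.
  Comparing values on column $r$ gives
  \begin{equation}\label{partial}
    \sigma=-\sum_{X\text{ in columns}\,\le r}s\delta'(X)\,e_X .
  \end{equation}
  By (G2) and linearity, $e_X(nc)=e_X(0)+n\,\rk(X)$ for $n\in\IZ$. Since
  $\sigma$ is bounded, the sum of $\rk\cdot s\delta'$ over the columns $\le r$
  is therefore zero. The same statements hold, with $\sigma=0$, for the sum
  over all columns.

  Cut $\Gamma_\Delta$ after the chosen column $r$ of each gap. This gives $2m$
  pieces, one for each site, and $\rk\cdot s\delta'$ has sum zero on each. By
  hypothesis, $s\delta'$ on such a piece must be $\one_{a'_j}-\one_{u_j}$ or
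  $\one_{b'_j}-\one_{v_j}$, for some line bundle $a'_j$ or $b'_j$. Let $\sigma$
  belong to the gap between $a_j$ and $b_j$. Then (\ref{partial}) gives
  $e_{u_j}-e_{a'_j}=\sigma-\rho_{j-1}$ and $e_{b'_j}-e_{v_j}=\sigma-\rho_j$.
  Subtracting from (\ref{jump}) and dropping the index $j$, we find
  \[
    e_{a'}-e_a=\rk-\sigma=e_b-e_{b'},
    \qquad\text{so}\qquad e_{a'}+e_{b'}=e_a+e_b .
  \]

  Evaluate the last equation at $a$ and at $a-x_i$, and subtract. For a line
  bundle $x$, the number $e_x(a)-e_x(a-x_i)$ is $1$ if $l_i(x)=l_i(a)$ and $0$
  otherwise. The right side yields $2$, because $a\equiv b$. Hence
  $l_i(a')=l_i(b')=l_i(a)$ for all $i$. It follows that $a'=a-nc$, $b'=b+nc$ and
  $\sigma=(1-n)\rk$ for an integer $n$. But $\sigma$ is nonzero and lies between
  $0$ and $\rk$, so $n=0$. Thus $s\delta'=s\delta$, and $\delta'=\delta$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{main}]
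  We turn $\delta$ into a shape $\hat\delta$ of $u_1$ and $v_m$ on $\Gamma_Q$.

  Let $w$ be a pendant. For each $X\in W$ there is one point $X^*$ over $w$
  with $\tau X\to X^*\to X$. Put $\hat\delta=\delta+\sum_{X\in W}\one_{X^*}$. By
  (\ref{local}), $s\hat\delta$ vanishes at $X$, $X^*$ and $\tau^{-1}X^*$, so
  $\hat\delta$ is a shape. Each $X^*$ brings two arrows and one point, and so
  raises the sum (\ref{total}) by $1$.

  Let $w$ be a twin, numbered next to $z$. Then $(r,z)$ and $(r,w)$ have the
  same predecessors and successors. Define $\hat\delta$ by moving the value of
  $\delta$ from $(r,z)$ to $(r,w)$ whenever $v_j\le(r,z)<u_{j+1}$ for some $j$.
  This changes none of the sums over predecessors. The values at $\tau X$ and
  $X$ stay in a common $\tau$-orbit unless $X\in W$. For $X\in W$ they are
  separated, and (\ref{local}) gives both resulting inequalities. So
  $\hat\delta$ is a shape. The sum (\ref{total}) loses exactly the terms
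  $-\delta(X)\delta(\tau X)=-1$ with $X\in W$.

  In both cases
  \[
    \codim\hat\delta=2+(1-m)+(2m-2)=m+1 .
  \]
  Let $\varepsilon\le\hat\delta$ be a shape of $u_1$ and $v_m$. Restrict it to
  $\Gamma_\Delta$ in the first case, and move its values back from $w$ to $z$ in
  the second. This gives a function $\delta'\le\delta$. The operation lowers $s$
  only at the points of $W$, and there by at most $1$. By lemma~\ref{path},
  $\varepsilon$ is nonzero on each column of each gap, and hence so is
  $\delta'$. Lemma~\ref{rigid} gives $\delta'=\delta$. For a twin this means
  $\varepsilon=\hat\delta$. For a pendant, $s\varepsilon(X)\ge0$ now forces
  $\varepsilon(X^*)=1$ for all $X\in W$, and again $\varepsilon=\hat\delta$. So
  $\hat\delta$ is minimal.
\end{proof}

\end{document}
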